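\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Degenerate Bianchi Transformations]
{Degenerate Bianchi Transformations: A Classification in Every Dimension and Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f:M^n\to\R^{2n-1}$ be a submanifold of constant curvature $-1$ whose
Bianchi transform has constant rank $m<n$. We determine all such $f$
locally, for every $n$ and $m$. They are given by one formula in terms of
two independent solutions of equations of sine-Gordon type, in $m$ and in
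$n-m$ variables. Earlier descriptions covered $m=1$ and, under an
additional hypothesis, $(n,m)=(3,2)$.
\end{abstract}

\maketitle

\section{Introduction}

Bianchi's transformation moves each point of a surface of curvature $-1$ in
$\R^3$ by the unit tangent vector of a family of asymptotic geodesics.
Wherever the resulting map is an immersion, it again has curvature $-1$.
Aminov \cite{Am} and Tenenblat and Terng \cite{TT,Te} extended this to
submanifolds $M^n\subset\R^{2n-1}$ of curvature $-1$, which are called
pseudospherical. The transform need not be an immersion anywhere: the
pseudosphere, for instance, is sent to its axis. This leads to the problem
of describing the pseudospherical submanifolds whose Bianchi transform has
a given rank $m<n$. Gorkavyy and Nevmerzhitska \cite{GN} solved it for
$m=1$. Borisenko and Gorkavyy \cite{BG} treated $n=3$, $m=2$, for the
transformations that they call holonomically degenerate.

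We solve the problem for all $n$ and $m$, with no additional hypothesis
(Theorems \ref{thm1} and \ref{thm2}). Even when the transform is
degenerate, it carries a moving frame, and the Maurer-Cartan form of this
frame solves the generalized sine-Gordon equation. One block of that form
turns out to be flat. Integrating the block separates the equation into
two equations of the same kind, in $m$ and $n-m$ variables, which have
only a constant matrix $L$ in common. The submanifold is recovered from
their solutions by integrating linear systems.

It follows that the orthogonal complement of the kernel of the transform is
always integrable, that the image spans at most $2m-1$ dimensions, and that
no such submanifold is complete. For $m=1$ and $m=n-1$ the fibers of the
transform are flat. For $2\le m\le n-2$ there are new families whose
fibers are curved.

\section{Preliminaries and notations}

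All maps are $C^\infty$, and coordinate domains are open boxes, which we
shrink when needed. A frame is written as the matrix whose columns are its
vectors, and matrices of forms are multiplied with the exterior product.
We shall use the Frobenius theorem as follows. If a matrix $\Omega$ of
$1$-forms satisfies $d\Omega+\Omega\wedge\Omega=0$, then $dF=F\Omega$ has a
unique solution with a given initial value. The solution is orthogonal if
$\Omega$ is skew and the initial value is orthogonal.

\subsection{The equation $S(B)$}

Let $V\subset\R^d$ be a box, and put $D=\diag(dx_1,\dots,dx_d)$ and
$\partial_i=\partial/\partial x_i$.

\begin{defn}
Let $B$ be a constant symmetric $d\times d$ matrix. A map $A:V\to O(d)$ is
a \emph{solution of $S(B)$} if there is a skew matrix $\omega$ of $1$-forms
such that $\theta=DA$ satisfies
\begin{equation}\label{S}
d\theta+\omega\wedge\theta=0,\qquad
d\omega+\omega\wedge\omega=\theta B\wedge\theta^T .
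\end{equation}
\end{defn}

For $B_0=\diag(-1,0,\dots,0)$ this is the generalized sine-Gordon equation
of \cite{TT,Te}. For equations of this type with a more general constant
matrix, see \cite{CT}.

Put $\delta=dA\,A^{-1}$. The first equation in (\ref{S}) says that
$\omega_{ij}\wedge dx_j=dx_i\wedge\delta_{ij}$. Thus it holds exactly when
there is a matrix function $\beta$ with zero diagonal such that
\begin{equation}\label{beta}
\delta=\beta^TD-D\beta,\qquad \omega=D\beta^T-\beta D .
\end{equation}
In particular $A$ determines $\omega$, and the rows $a_i$ of $A$ satisfy
$\partial_ja_i=\beta_{ji}a_j$ for $j\ne i$. We also have
\begin{equation}\label{null}
\theta^T\wedge\theta=0,\qquad \theta\wedge\theta^T=0,\qquad
d\theta^T=-\theta^T\wedge\omega .
\end{equation}
By (\ref{S}) and (\ref{null}), the linear system
\begin{equation}\label{lin}
dp=-\omega p-\theta Bq,\qquad dq=\theta^Tp
\end{equation}
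for $p,q:V\to\R^d$ is completely integrable. The function
$|p|^2+\langle Bq,q\rangle$ is constant on each of its solutions.

\subsection{The Bianchi transformation}

Let $f:M^n\to\R^{2n-1}$, $n\ge2$, be a \emph{pseudospherical} immersion,
that is, one whose induced metric has curvature $-1$. Local coordinates
$q=(h,z_1,\dots,z_{n-1})$ with $h>0$ are \emph{half-space coordinates} if
this metric equals $|dq|^2/h^2$.

\begin{defn}
The \emph{Bianchi transform} of $f$ with respect to $q$ is
$\hat f=f+\xi$, where $\xi=h\,\partial f/\partial h$.
\end{defn}

We need the following theorem of Cartan \cite{Ca} and Moore \cite{Mo} (see
also \cite{TT}). Near each point of $M$ there are coordinates
$x_1,\dots,x_n$, positive functions $v_i$ and normal fields $\eta_i$ for
which the first and second fundamental forms of $f$ are
$\sum v_i^2dx_i^2$ and $\sum \eta_iv_i^2dx_i^2$, with
\begin{equation}\label{CM}
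\sum_i v_i^2=1,\qquad
\langle\eta_i,\eta_i\rangle=v_i^{-2}-1,\qquad
\langle\eta_i,\eta_j\rangle=-1\quad(i\neq j).
\end{equation}
Both $x$ and $q$ are orthogonal coordinates, so the formula
$\partial_iq=hv_i\,a_i^T$ defines the rows of an orthogonal matrix $A$. We
number its columns $0,\dots,n-1$, and write $\theta=DA=(\theta_0,\theta_*)$,
where $\theta_0$ is the first column. Put
$$
Y_r=h\,\partial f/\partial z_r,\qquad E_i=v_i(\xi+\eta_i),\qquad p=hv .
$$
The next lemma is the classical computation of the Bianchi transform
\cite{Am,Te}, in a form that does not require $\hat f$ to be an immersion.

\begin{lemma}\label{lemma1}
The matrix $(E,Y)$ is an orthonormal frame of $\R^{2n-1}$. With
$\omega=E^TdE$,
\begin{equation}\label{frame}
d\hat f=E\theta_0,\quad dY=E\theta_*,\quad dE=E\omega-Y\theta_*^T,\quad
f=\hat f-Ep/h .
\end{equation}
Moreover, $A$ solves $S(B_0)$, and $(p,q)$ solves \textup{(\ref{lin})}.
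\end{lemma}

\begin{rem}\label{rank}
The rank of $d\hat f$ is therefore the number of nonzero entries in the
first column of $A$. It is at least one, and it is locally constant on a
dense open set.
\end{rem}

\begin{proof}
Orthonormality follows from (\ref{CM}). Since $\langle\xi,E_i\rangle=v_i$
and $\xi\perp Y_r$, we have $\xi=Ev$, which is the last formula in
(\ref{frame}). The Levi-Civita connection of the half-space is given by
$$
\nabla_X\xi=-X+\langle X,\xi\rangle\xi,\qquad
\nabla_XY_r=\langle X,Y_r\rangle\xi .
$$
As $\partial_if=v_i(a_{i0}\xi+\sum_ra_{ir}Y_r)$, the Gauss formula gives
$\partial_i\hat f=a_{i0}E_i$ and $\partial_iY_r=a_{ir}E_i$. This proves
the first two formulas, and the third follows by orthonormality.

Differentiate these three formulas and multiply by $E^T$. The result is
$d\theta+\omega\wedge\theta=0$ and
$d\omega+\omega\wedge\omega=\theta_*\wedge\theta_*^T
=-\theta_0\wedge\theta_0^T$, which is $S(B_0)$. The equation
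$dq=\theta^Tp$ is the definition of $A$. Finally, multiplying
$d\xi=d\hat f-df$ by $E^T$ gives $dv+\omega v=\theta_0-v\,dh/h$, that is,
$dp=-\omega p+h\theta_0$.
\end{proof}

\section{Degenerate transformations}

Fix $m,k\ge1$ with $m+k=n$, and write
$x=(x',x'')\in V_1\times V_2\subset\R^m\times\R^k$ and $D=\diag(D_1,D_2)$.
For a solution $A_1$ on $V_1$ we write
$$
\theta_1=D_1A_1=(\tau,\sigma),
$$
where $\tau$ is the first column, and we denote its connection form by
$\omega_1$. For a solution $A_2$ on $V_2$ we write $\theta_2=D_2A_2$ and
$\omega_2$. Matrices with $m-1$ rows or columns are absent when $m=1$.

\begin{prop}\label{prop1}
Let $A$ solve $S(B_0)$ on $V_1\times V_2$. Suppose that $a_{i0}$ vanishes
nowhere for $i\le m$, and that $a_{\alpha0}\equiv0$ for $\alpha>m$. Then
there are a constant $k\times(m-1)$ matrix $L$, a solution $A_1$ of
$S(\diag(-1,L^TL))$ on $V_1$, a solution $A_2$ of $S(LL^T)$ on $V_2$, and a
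map $\binom{R_1}{R_2}:V_2\to O(n-1)$, where $R_2$ has $k$ rows, such that
\begin{equation}\label{blocks}
\theta=\begin{pmatrix}\tau&\sigma R_1\\0&D_2R_2\end{pmatrix},\qquad
\omega=\begin{pmatrix}\omega_1&\sigma L^TA_2^T\\
-A_2L\sigma^T&-dA_2\,A_2^{-1}\end{pmatrix},
\end{equation}
\begin{equation}\label{dR}
dR_1=L^T\theta_2^TR_2,\qquad dR_2=-\theta_2LR_1-\omega_2R_2 .
\end{equation}
\end{prop}

\begin{proof}
Let $i,j\le m<\alpha$. The first entry of
$\partial_ia_\alpha=\beta_{i\alpha}a_i$ reads $0=\beta_{i\alpha}a_{i0}$, so
$\beta_{i\alpha}=0$. Hence the rows $a_\alpha$ form a matrix $(0,R_2)$
that depends only on $x''$. Their orthogonal complement is spanned by the
$a_i$, and it also depends only on $x''$.

Fix $x'_0\in V_1$. The derivative
$\partial_\alpha a_i=\beta_{\alpha i}a_\alpha$ is orthogonal to that
complement, so the functions
$\langle a_i(x',x''),a_j(x'_0,x'')\rangle$ and $a_{i0}$ are independent of
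$x''$. A constant orthogonal change of the rows $a_j(x_0',x'')$ therefore
turns them into $(1,0,\dots,0)$ and the rows of a matrix $(0,R_1(x''))$.
In this basis the $a_i(x',x'')$ are the rows of a matrix $A_1(x')\in O(m)$.
This gives the formula for $\theta$.

By construction, $\partial_\alpha$ of each row of $(0,R_1)$ is a multiple of
$a_\alpha$. Thus there is a $k\times(m-1)$ matrix $K(x'')$ with
\begin{equation}\label{dRK}
dR_1=K^TD_2R_2,\qquad dR_2=-D_2KR_1+\delta''R_2 .
\end{equation}
Here $\beta''$, $\delta''$ and $\omega''$ denote the lower right $k\times k$
blocks of $\beta$, $\delta$ and $\omega$; they involve only $x''$. The
upper left blocks show that (\ref{beta}) holds for $A_1$, with a form
$\omega_1$ that involves only $x'$. Since
$\beta_{\alpha i}=\langle\partial_\alpha a_i,a_\alpha\rangle
=\sum_{r\geq1}(A_1)_{ir}K_{\alpha r}$, we get
$$
\omega=\begin{pmatrix}\omega_1&\sigma K^T\\-K\sigma^T&\omega''\end{pmatrix}.
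$$
Using $\sigma^T\wedge\sigma=0$ and $d\sigma^T=-\sigma^T\wedge\omega_1$, we
can write the blocks of the second equation of $S(B_0)$ as
\begin{align}
d\omega_1+\omega_1\wedge\omega_1
 &=-\tau\wedge\tau^T+\sigma K^TK\wedge\sigma^T,\label{b11}\\
(dK+\omega''K)\wedge\sigma^T&=0,\label{b21}\\
d\omega''+\omega''\wedge\omega''&=0.\label{b22}
\end{align}

By (\ref{b22}) there is $A_2:V_2\to O(k)$ with $dA_2=-\omega''A_2$. In
(\ref{b21}) the first factor involves only $dx''$, while $\sigma$ is $D_1$
times a matrix of rank $m-1$. Hence $dK+\omega''K=0$, and $L=A_2^{-1}K$ is
constant. Now (\ref{b11}) says that $A_1$ solves $S(\diag(-1,L^TL))$.

We have $dA_2\,A_2^{-1}=\beta''D_2-D_2(\beta'')^T$. So (\ref{beta}) holds
for $A_2$ with the transposed coefficients $(\beta'')^T$, and its connection
form is $\omega_2=-\delta''$. Thus (\ref{dRK}) becomes (\ref{dR}). Finally
$\omega_2=-dR_2\,R_2^T$, and so
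$$
d\omega_2=dR_2\wedge dR_2^T
=\theta_2LL^T\wedge\theta_2^T-\omega_2\wedge\omega_2 .
$$
Therefore $A_2$ solves $S(LL^T)$.
\end{proof}

\subsection{Reduction}

\begin{defn}\label{data}
\emph{Data of type $(m,k)$} consist of
\begin{enumerate}
\item[i)] a constant $k\times(m-1)$ matrix $L$ and a vector $c\in\R^k$ with
$L^Tc=0$;
\item[ii)] a solution $A_1$ of $S(\diag(-1,L^TL))$ on $V_1$, and a solution
$A_2$ of $S(LL^T)$ on $V_2$;
\item[iii)] a solution $w:V_1\to\R^m$, $(h,y):V_1\to(0,\infty)\times\R^{m-1}$
of the linear system (\ref{lin}) of $A_1$, that is, with $u=c+Ly$,
\begin{equation}\label{lin1}
dw=-\omega_1w+h\tau-\sigma L^Tu,\qquad dh=\tau^Tw,\qquad dy=\sigma^Tw .
\end{equation}
\end{enumerate}
We require that $|w|^2+|u|^2=h^2$, and that no entry of $w$, of $A_2u$, or
of the first column of $A_1$ has a zero.
\end{defn}

Put $P=(I+LL^T)^{1/2}$ and $Q=(I+L^TL)^{1/2}$. Then
\begin{equation}\label{PQ}
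Q^{-2}L^T=L^TP^{-2},\qquad P^{-2}+LQ^{-2}L^T=I,\qquad
Q^{-2}+L^TP^{-2}L=I .
\end{equation}
The data determine maps $(F_1,N_1):V_1\to O(2m-1)$,
$\varphi:V_1\to\R^{2m-1}$ and $(F_2,N_2):V_2\to O(2k)$, up to rigid motions,
by
\begin{align}
dF_1&=F_1\omega_1-N_1Q\sigma^T,& dN_1&=F_1\sigma Q,& d\varphi&=F_1\tau,
\label{F1}\\
dF_2&=F_2\omega_2-N_2P\theta_2^T,& dN_2&=F_2\theta_2P.\label{F2}
\end{align}
These systems are integrable by (\ref{S}) and (\ref{null}), because
$$
\sigma Q^2\wedge\sigma^T=-\tau\wedge\tau^T+\sigma L^TL\wedge\sigma^T,\qquad
\theta_2P^2\wedge\theta_2^T=\theta_2LL^T\wedge\theta_2^T .
$$

\begin{thm}\label{thm1}
Let $1\le m<n$ and $k=n-m$. For a map $f$ of an $n$-manifold into
$\R^{2n-1}$, the following are equivalent near any point:
\begin{itemize}
\item[1)] $f$ is a pseudospherical immersion with a Bianchi transform
$\hat f$ of constant rank $m$;
\item[2)] up to a change of parameters and a rigid motion of
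$\R^{2n-1}=\R^{2m-1}\times\R^{2k}$,
\begin{equation}\label{main}
f=\Bigl(\varphi-\frac1h\bigl(F_1w+N_1Q^{-1}L^Tu\bigr),\ \
\frac1h\,N_2P^{-1}u\Bigr)
\end{equation}
for some data of type $(m,k)$.
\end{itemize}
In this representation $\hat f=(\varphi,0)$.
\end{thm}

\begin{rem}
In (\ref{main}), the matrix $N_2$ depends only on $x''$, and every other
function depends only on $x'$.
\end{rem}

\begin{proof}[Proof that 1) implies 2)]
By Remark \ref{rank}, after renumbering the $x_i$, the matrix $A$ of Lemma
\ref{lemma1} satisfies the hypothesis of Proposition \ref{prop1} near the
given point. Define $w$ and $u$ by $p=(w,A_2u)$. By (\ref{blocks}), the
system (\ref{lin}) gives
$$
dw=-\omega_1w+h\tau-\sigma L^Tu,\qquad du=L\sigma^Tw,\qquad dh=\tau^Tw .
$$
Hence $w$, $u$ and $h$ depend only on $x'$. By (\ref{null}),
$$
d(\sigma^Tw)=-\sigma^T\wedge(dw+\omega_1w)=0,
$$
so $\sigma^Tw=dy$ for some function $y$, and $c=u-Ly$ is constant. Adding a
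constant to $y$, we arrange that $L^Tc=0$. The entries of $p=hv$ are
positive and $|p|=h$, so we have obtained data of type $(m,k)$.

Split the frame of Lemma \ref{lemma1} as $E=(F_1,E'')$, where $F_1$ has $m$
columns, and put
$$
G=E''A_2,\qquad Z=YR_1^T,\qquad F_2=YR_2^T .
$$
Then $(F_1,G,Z,F_2)$ is an orthonormal frame. Formulas (\ref{frame}),
(\ref{blocks}) and (\ref{dR}) give $d\hat f=F_1\tau$ and
\begin{align*}
dF_1&=F_1\omega_1-(Z+GL)\sigma^T,& dG&=F_1\sigma L^T-F_2\theta_2,\\
dF_2&=F_2\omega_2-(ZL^T-G)\theta_2^T,& dZ&=F_1\sigma+F_2\theta_2L .
\end{align*}
Define
$$
N_1=(Z+GL)Q^{-1},\qquad N_2=(ZL^T-G)P^{-1}.
$$
The frame $(F_1,N_1,F_2,N_2)$ is again orthonormal. The four equations above
show that it satisfies (\ref{F1}) and (\ref{F2}), with $\varphi=\hat f$.
In particular, $(F_1,N_1)$ and $(F_2,N_2)$ span constant orthogonal
subspaces, of dimensions $2m-1$ and $2k$. After a translation, $\hat f$
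takes its values in the first of them.

By (\ref{PQ}), $G=N_1Q^{-1}L^T-N_2P^{-1}$. Substituting this into
$f=\hat f-(F_1w+Gu)/h$ gives (\ref{main}).
\end{proof}

\subsection{Reconstruction}

We now show that the two solutions $A_1$ and $A_2$ are subject to no further
compatibility condition.

\begin{proof}[Proof that 2) implies 1)]
Let $T=F_1w+N_1Q^{-1}L^Tu$ and $\xi=(T,-N_2P^{-1}u)/h$, so that
$f=(\varphi,0)-\xi$. By (\ref{lin1}) and (\ref{F1}),
\begin{align*}
dT&=F_1(dw+\omega_1w+\sigma L^Tu)+N_1(Q^{-1}L^TL-Q)\,dy\\
&=h\,d\varphi-N_1Q^{-1}dy .
\end{align*}
Together with (\ref{F2}), this gives
\begin{equation}\label{df}
h\,df=\xi\,dh+\begin{pmatrix}N_1Q^{-1}\\N_2P^{-1}L\end{pmatrix}dy
+\begin{pmatrix}0\\F_2\end{pmatrix}\theta_2u .
\end{equation}
By (\ref{PQ}) and $|w|^2+|u|^2=h^2$, the vector $\xi$ and the columns of the
two matrices in (\ref{df}) are orthonormal. Therefore
\begin{equation}\label{metric}
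|df|^2=\frac{dh^2+|dy|^2+|\theta_2u|^2}{h^2}
=\sum_{i=1}^m\frac{w_i^2}{h^2}\,dx_i^2
+\sum_{j=1}^k\frac{(A_2u)_j^2}{h^2}\,dx_{m+j}^2 ,
\end{equation}
and $f$ is an immersion.

Since $A_2$ solves $S(LL^T)$, there is $(F_3,N_3):V_2\to O(n-1)$ with
$$
dF_3=F_3\omega_2-N_3L^T\theta_2^T,\qquad dN_3=F_3\theta_2L .
$$
The form $F_3\theta_2$ is closed by (\ref{S}) and (\ref{null}). Hence
$$
N_3\,dy+F_3\theta_2u=d(N_3y)+F_3\theta_2c
$$
is the differential of a map $z$ into $\R^{n-1}$. The metric (\ref{metric})
equals $(dh^2+|dz|^2)/h^2$. Thus $f$ is pseudospherical, and $(h,z)$ are
half-space coordinates.

The forms $dy=N_3^Tdz$ and $\theta_2u=F_3^Tdz$ vanish on
$\partial/\partial h$, so (\ref{df}) gives $h\,\partial f/\partial h=\xi$.
Consequently $\hat f=(\varphi,0)$. Its differential $F_1\tau$ has rank $m$,
because no entry of the first column of $A_1$ vanishes.
\end{proof}

It remains to see that data exist. The count of functions below follows
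Cartan's argument \cite{Ca} for $B=B_0$.

\begin{thm}\label{thm2}
For all $m,k\ge1$, every pair $(L,c)\ne(0,0)$ with $L^Tc=0$ belongs to data
of type $(m,k)$. In the real analytic category, the solutions $A_1$ and
$A_2$ depend on $m(m-1)$ and $k(k-1)$ arbitrary functions of one variable,
respectively.
\end{thm}

\begin{proof}
Consider $S(B)$ for any $B$ and $d$. Regard $x$, $A$ and $\beta$ as
independent variables, and define $\delta$ and $\omega$ by (\ref{beta}).
Solutions correspond to the $d$-dimensional integral manifolds, with
$dx_1\wedge\dots\wedge dx_d\neq0$, of the ideal generated by
$$
\Theta=dA\,A^{-1}-\delta,\quad \Phi=d\delta-\delta\wedge\delta,\quad
\Psi=d\omega+\omega\wedge\omega-\theta B\wedge\theta^T .
$$
This ideal is closed under $d$ by the Bianchi identities, since
$d\Theta\equiv-\Phi$ modulo $\Theta$ and
$d\theta+\omega\wedge\theta=-D\wedge\Theta A$.

Put $\pi_{ij}=d\beta_{ij}-\sum_l\beta_{il}\beta_{lj}dx_l$. Modulo
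$dx_i\wedge dx_j$, we have
$$
\Phi_{ij}\equiv\pi_{ji}\wedge dx_j-\pi_{ij}\wedge dx_i,\qquad
\Psi_{ij}\equiv\pi_{ji}\wedge dx_i-\pi_{ij}\wedge dx_j .
$$
The form $dx_i\wedge dx_j$ is divisible by $dx_j\pm dx_i$. Hence, for $i<j$,
$$
\Phi_{ij}\pm\Psi_{ij}=\pi^\pm_{ij}\wedge(dx_j\pm dx_i),
$$
where $\pi^\pm_{ij}\equiv d\beta_{ji}\mp d\beta_{ij}$ modulo the $dx_l$. The
integral elements are obtained by setting $\Theta=0$ and making each
$\pi_{ij}^\pm$ a multiple of $dx_j\pm dx_i$. They form an affine space of
dimension $d(d-1)$ at every point. The characters are $s_1=d(d-1)$ and
$s_2=\dots=s_d=0$, so Cartan's test is satisfied. By the Cartan-K\"ahler
theorem \cite{EDS}, analytic solutions exist with any prescribed value
$A(0)$, and they depend on $d(d-1)$ functions of one variable.

Now choose $y(0)$ with $u(0)\ne0$. Choose $A_1(0)$, $A_2(0)$ and $w(0)$ so
that the nonvanishing conditions of Definition \ref{data} hold at $0$, and
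put $h(0)=(|w(0)|^2+|u(0)|^2)^{1/2}$. The system (\ref{lin1}) has a solution
with these initial values. It preserves $|w|^2-h^2+|Ly|^2$, so
$|w|^2+|u|^2=h^2$ everywhere. The remaining conditions are open, and so
they hold near $0$.
\end{proof}

\begin{cor}\label{cor1}
Let $f$ be pseudospherical, and let $\hat f$ have constant rank $m<n$.
\begin{enumerate}
\item[i)] The distribution $(\ker d\hat f)^\perp$ is integrable, and its
leaves are totally geodesic in $M$.
\item[ii)] Locally, the image of $\hat f$ is a submanifold with flat normal
bundle of an affine space $\R^{2m-1}$. If $m\geq2$ and $L^TL=\ell^2I$, as is
always the case for $m=2$, the image has constant curvature $-1-\ell^2$.
\item[iii)] The domain $M$ is not the whole hyperbolic space.
\end{enumerate}
\end{cor}

\begin{proof}
The kernel of $d\hat f$ is tangent to the factor $V_2$. The first $m$
coefficients in (\ref{metric}) do not depend on $x''$, which proves i).

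By (\ref{F1}), $N_1$ is a parallel normal frame of $\varphi$, and $\tau$ is
an orthonormal coframe with Levi-Civita form $\omega_1$. If $L^TL=\ell^2I$,
then (\ref{S}) and (\ref{null}) give
$d\omega_1+\omega_1\wedge\omega_1=-(1+\ell^2)\,\tau\wedge\tau^T$. This
proves ii).

For iii), let $\rho$ be the sum of $v_\alpha^2=(1+|\eta_\alpha|^2)^{-1}$ over
the principal directions in $\ker d\hat f$. It is defined on all of $M$, and
$0<\rho<1$. Locally $\rho=|u|^2/h^2$, and $u$ is constant along
$\partial/\partial h$. Thus $h^2\rho$ is constant along each geodesic
$z=\mathrm{const}$, and $h$ cannot tend to $0$ along it.
\end{proof}

\section{Examples of degenerate transformations}

\subsection{Rank one}
For $m=1$ there is no $L$, $y$ or $N_1$, and $P=I$. We may take
$A_1=F_1=1$, $\varphi=x_1$, $h=|c|\cosh x_1$ and $w=|c|\sinh x_1$. Formula
(\ref{main}) becomes
$$
f=\Bigl(x_1-\tanh x_1,\ \frac{\psi(x'')}{\cosh x_1}\Bigr),\qquad
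\psi=\frac{N_2c}{|c|} .
$$
Since $A_2$ solves $S(0)$, the map $\psi$ is a flat immersion of dimension
$n-1$ into the unit sphere $S^{2n-3}$. This is the tractrix construction;
compare \cite{GN}. For $n=2$ it is the pseudosphere.

\subsection{Rank $n-1$}
For $k=1$ we may take $A_2=1$ and $N_2=(\cos Px_n,\sin Px_n)^T$. Thus every
pseudospherical submanifold with a Bianchi transform of rank $n-1$ is
rotational. Its profile in $\R^{2n-2}$ has distance $|u|/(Ph)$ from the
axis, and the projection of the profile to the axis $\R^{2n-3}$ has the
metric
$$
\frac{dh^2+|dy|^2}{h^2}-\frac1{P^2}\Bigl(d\,\frac uh\Bigr)^2 .
$$
Since $L^Tc=0$, there are two cases. Either $u$ is constant and $P=1$, or,
after a rotation of $y$, we have $u=\ell y_1$ and $P^2=1+\ell^2$. For $n=3$,
compare the submanifolds constructed in \cite{BG}.

\subsection{Intermediate ranks}
On a fiber $x'=\mathrm{const}$ of $\hat f$, the form $\theta_2u/h$ is an
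orthonormal coframe with Levi-Civita form $\omega_2$. By (\ref{S}), the
sectional curvatures of its coordinate planes are
\begin{equation}\label{fiber}
\frac{h^2\,(A_2LL^TA_2^T)_{ij}}{(A_2u)_i\,(A_2u)_j},\qquad 1\le i<j\le k .
\end{equation}
Suppose that $2\le m\le n-2$. We can then choose $L$ so that $LL^T$ is not a
multiple of the identity, and (\ref{fiber}) is nonzero for generic $A_2(0)$.
So in each of these ranks there are submanifolds with curved fibers.

The first case is $M^4\subset\R^7$, with $m=k=2$. For $L=(\ell,0)^T$,
$\ell\neq0$, and $c=0$, the fibers are surfaces of constant curvature
$h^2/y^2$ in round $3$-spheres. The Bianchi transformation collapses them
to the points of a surface of curvature $-1-\ell^2$ in $\R^3$.

\end{document}
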